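# Low-energy theorem for spin waves in weakly doped antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a dilute fluid of mobile holes changes the long-wavelength spin waves of a square-lattice antiferromagnet, without expanding in $t/J$ or $1/S$. To first order in the hole concentration $\delta$, the relative softening at wave number $q$ grows as $a\delta\ln(1/q)$, and the relative half-width is $\pi a\delta/2$. The coefficient is exactly $a=(1+g^4/4c^4)/(16\pi\rho\chi)$. Here $\rho$, $\chi$ and $c$ are the stiffness, susceptibility and spin-wave velocity of the undoped system, and $g$ is the dipole coupling of one hole. At finite doping the relative reduction of the velocity is at least $(a/2)\,\delta\ln(1/\delta)$ to leading order, with hole–hole interactions included. For carriers at $(\pi,0)$ we obtain the full crossover in $q$ and the parameter-free law $v/c=1-0.84\,\delta\ln(1/\delta)+O(\delta)$.

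## I. Introduction

The parent compounds of the cuprate superconductors are square-lattice antiferromagnets with sharp spin waves. A few percent of holes suffice to soften and broaden these modes and to remove the ordered moment [1]. The usual starting point for a theory is the $t$-$J$ model,

$$
H=-t\sum_{\langle ij\rangle\sigma}\left(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm h.c.}\right)+J\sum_{\langle ij\rangle}\left({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j\right),\tag{1}
$$

in which double occupancy is excluded. We work at zero temperature and set $\hbar$ and the lattice constant to one.

Vojta and Becker [2] treated (1) to first order in $\delta$ with a cumulant method. They used linear spin-wave theory and kept strings of at most two displaced spins per hole. They found undamped spin waves with velocity

$$
v=c\sqrt{1-\delta/\delta_c},\qquad \delta_c=J/(4t\beta_1),\tag{2}
$$

where $\beta_1$ is the amplitude of the shortest string. Most other calculations start from the spin-polaron Hamiltonian [3] and sum a selected class of diagrams [4,5]. The latest include a conserving self-consistent theory [6] and a theory that combines the hole bubble with magnon–magnon interactions [7]. These methods reach short wavelengths and realistic dopings, but for $S=1/2$ and $t>J$ their errors are not controlled.

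Several results suggest that the expansion in $\delta$ is singular. For static vacancies, spin-wave theory gives a logarithmic softening and a width proportional to $q$ [8,9]. The same logarithm appears in the susceptibility of one impurity [10]. For mobile holes, Murray and Sushkov [11] evaluated the incoherent polarization operator with logarithmic accuracy, using only the one-magnon vertex. These works are the precursors of the two terms in our coefficient $a$. A $\delta\ln\delta$ reduction of the ordered moment is also known [12].

Here we derive the complete singular part of the spin-wave energy for mobile holes and show that higher orders in the coupling do not change it. We then bound the velocity of the interacting system at finite doping, and solve the finite-doping problem for pockets at $(\pi,0)$. To our knowledge these three results, Eqs. (19), (23) and (24), are new. They are derived by effective field theory under assumptions stated below. They are not mathematically rigorous statements about (1).

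Section II describes the method. Section III treats one hole and its scattering of magnons. Section IV gives the staggered magnetization. The spin-wave energies, our main subject, are derived in Sec. V.

## II. Low-energy approach

We make three assumptions.

1. The undoped ground state has Néel order, for which a proof has recently been given [13]. Its low-energy excitations are magnons with velocity $c=\sqrt{\rho/\chi}$.
2. One hole forms a quasiparticle with spin $\pm1/2$ along the Néel axis, one value for each sublattice. Its energy has quadratic minima in the two valleys $(\pi/2,\pm\pi/2)$ of the magnetic zone. This is supported by Monte Carlo studies [14].
3. The holes form a dilute fluid with equal valley occupations and no net spin. They are correlated only on the scale of their spacing $k_F^{-1}\sim\delta^{-1/2}$. Their velocities are $O(k_F)$ and their energies are $O(\delta)$.

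The same picture underlies Ref. [2]. The third assumption excludes phase separation [15] and tightly bound pairs. Magnon exchange can bind two holes [16]. If the pair radius is $R$, our first-order result also needs $qR\gg1$, and the finite-doping results need $k_FR\gtrsim1$.

Let $U({\bf x},t)\in SU(2)$ rotate the third axis into the local Néel vector, and write $iU^\dagger\partial_\mu U=A^a_\mu\sigma^a/2$. The magnon Lagrangian density is

$$
{\cal L}_0=\tfrac12\sum_{a=1,2}\left[\chi(A^a_t)^2-\rho({\bf A}^a)^2\right].\tag{3}
$$

Let the Pauli matrices $\tau^a$ act on the two spin states of a hole in the rotated frame. The hole Hamiltonian is

$$
h=\varepsilon\!\left({\bf p}-\tfrac12{\bf A}^3\tau^3\right)-\tfrac12A^3_t\tau^3-\tfrac g2\,{\bf e}\cdot\left({\bf A}^1\tau^1+{\bf A}^2\tau^2\right),\tag{4}
$$

with ${\bf e}=(1,\pm1)/\sqrt2$ in the two valleys.

The couplings to $A^3_\mu$ contain no free parameter, because $U$ is defined only up to a local rotation about the third axis. They represent the Berry phase of the hole's spin. The last term is the dipole coupling of Shraiman and Siggia [17]. The constant $g$ has an exact meaning in the lattice model: a slow twist of the spins with wave vector $\bf Q$ splits the lowest doublet by $g|{\bf e}\cdot{\bf Q}|$.

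There is no other coupling with one derivative. Inversion about a site acts on the doublet as $\tau^3$, since the Bloch factor $i^{x\pm y}$ is even on one sublattice and odd on the other. This forbids a coupling of $A_t^{1,2}$ to $\tau^{1,2}$. The mirror along $\bf e$ forbids the spatial component perpendicular to $\bf e$. The relative phase of the two states can be chosen to make $g$ real. Equation (4) agrees with the classification of Brügger *et al.*, Eq. (5.7) of Ref. [16].

We use Euler angles, $U=e^{-i\theta\sigma^1/2}e^{-i\eta\sigma^2/2}$. Then

$$
A^1_\mu=\cos\eta\,\partial_\mu\theta,\qquad A^2_\mu=\partial_\mu\eta,\qquad A^3_\mu=\sin\eta\,\partial_\mu\theta ,
$$

so that

$$
{\cal L}_0=\tfrac12\cos^2\!\eta\,\left[\chi\dot\theta^2-\rho(\nabla\theta)^2\right]+\tfrac12\left[\chi\dot\eta^2-\rho(\nabla\eta)^2\right],\tag{5}
$$

$$
h=\varepsilon({\bf p})-\tfrac12\eta\dot\theta\,\tau^3-\tfrac g2\,{\bf e}\cdot\left(\tau^1\nabla\theta+\tau^2\nabla\eta\right)+\dots\tag{6}
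$$

The fields $\theta$ and $\eta$ are the two degenerate magnon polarizations.

The expansion parameter is the magnon frequency $\omega$, and the counting follows that of pion–nucleon scattering [18]. Consider a diagram with one hole line, $n$ loops, $V_h$ hole vertices and $V_b$ bulk vertices. Vertex $j$ carries $d_j$ derivatives, and the kinetic energy counts as a hole vertex with $d_j=2$. The diagram has $V_h-1$ hole propagators of order $\omega^{-1}$ and $n+V_b$ magnon propagators of order $\omega^{-2}$. Each loop integral gives $\omega^3$. The diagram therefore scales as $\omega^\nu$, up to logarithms, with

$$
\nu=1+n+\sum_{\rm hole}(d_j-1)+\sum_{\rm bulk}(d_j-2).\tag{7}
$$

No term in these sums is negative. Power divergences are absorbed into the physical values of $\rho$, $\chi$, $g$ and the hole masses.

The free inverse magnon propagator is of order $\omega^2$, so only $\nu=1$ and $\nu=2$ matter at long wavelengths. These orders contain tree and one-loop diagrams only, however strong the lattice coupling is. Strings of any length and all short-distance magnon interactions are included in the physical constants.

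We abbreviate

$$
\gamma=g/c,\qquad a_0=\frac1{16\pi\rho\chi},\qquad \int_k=\int\frac{d^2k}{(2\pi)^2}.\tag{8}
$$

The Monte Carlo values $\rho=0.1808J$ and $c=1.659J$ [19] give $a_0=1.67$.

## III. One hole and magnon scattering

At order $\nu=1$ the recoil of the hole is negligible. Let a $\theta$ magnon of momentum $\bf q$ scatter into an $\eta$ magnon of momentum $\bf k$, with $cq=ck=\omega$. Each magnon has the normalization factor $(2\chi\omega)^{-1/2}$.

The Berry term in (6) contributes $i\tau^3/4\chi$ to the amplitude. The dipole term contributes in second order, with absorption before or after emission:

$$
\frac{g^2({\bf e\cdot q})({\bf e\cdot k})}{8\chi\omega}\left(\frac{\tau^2\tau^1}{\omega}-\frac{\tau^1\tau^2}{\omega}\right).
$$

The sum is

$$
T=\frac{i\tau^3}{4\chi}\left(1-\gamma^2\cos\varphi\cos\varphi'\right),\tag{9}
$$

where $\varphi$ and $\varphi'$ are the angles of $\bf q$ and $\bf k$ with $\bf e$. The two terms are analogues of the Weinberg–Tomozawa and Born terms for pions [18]. The amplitude for $\theta\to\theta$ vanishes at this order, because the two time orderings cancel.

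Since $\langle\tau^3\rangle=0$, the amplitude (9) causes no average energy shift. It does cause damping. The density of final states is $\omega/2\pi c^2$. The square of the bracket, averaged over $\varphi'$ and the two valleys, is $1+\gamma^4/4$. For independent holes the golden rule gives the half-width $\Gamma$:

$$
2\Gamma=\frac{\delta\,\omega}{16\rho\chi}\left(1+\frac{\gamma^4}{4}\right).\tag{10}
$$

This damping is present although the magnon lies outside the particle–hole continuum of the pockets.

## IV. Ground state and staggered magnetization

The holes are slow compared with magnons of wave number $k\gg\delta$. For these magnons we may treat the positions ${\bf x}_i$ and spins $\tau_i^a$ of the holes as frozen operators, and take their ground-state expectation values at the end. Equations (5) and (6) give the dipolar distortion

$$
\eta({\bf k})=-\frac{ig}{2\rho k^2}\sum_i({\bf e}_i\cdot{\bf k})\,\tau^2_i\,e^{-i{\bf k\cdot x}_i}.\tag{11}
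$$

The same formula holds for $\theta$, with $\tau^1$ in place of $\tau^2$.

We need the spin structure factor of a valley containing $M_v$ holes,

$$
S({\bf k})=\frac1{M_v}\Big\langle\Big|\sum_i\tau_i^a e^{-i{\bf k\cdot x}_i}\Big|^2\Big\rangle .\tag{12}
$$

For $k\gg k_F$ only the terms $i=j$ survive. Hence $S=1$ there, and different valleys are uncorrelated, in any state that satisfies assumption 3. Whenever we use $S$ at $k\lesssim k_F$, we mean that of the ideal Fermi gas. It is independent of $a$ and vanishes linearly as $k\to0$.

Let an overbar denote the valley average. The part of $\langle\eta^2\rangle=\langle\theta^2\rangle$ induced by the holes is

$$
\zeta=\frac{\delta g^2}{4\rho^2}\,\overline{\int_k\frac{({\bf e\cdot k})^2S({\bf k})}{k^4}}=a_0\gamma^2\,\delta\ln\frac1{k_F}+O(\delta).\tag{13}
$$

The third component of the Néel vector is $\cos\theta\cos\eta$. For the ideal gas the staggered magnetization is therefore

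$$
\frac m{m_0}=1-\frac{a_m}2\,\delta\ln\frac1\delta+O(\delta),\qquad a_m=a_0\gamma^2 .\tag{14}
$$

This type of logarithm is known [12]. We need it because $\zeta$ also enters the magnon propagator.

## V. Spin-wave energies

We take $\theta=\theta_0\cos({\bf q\cdot x}-\omega t)$ as a weak external wave and integrate out the holes and the fluctuating fields. The averaged Lagrangian density is $-K({\bf q},\omega)\theta_0^2/4$, and the zero of $K$ gives the spin-wave energy. Mixing between $\theta$ and $\eta$ is odd in the hole spins and averages to zero. Appendix A lists all diagrams with $\nu=2$. We now sum them.

The factor $\cos^2\eta$ in (5) multiplies the free kernel $\rho q^2-\chi\omega^2$ by $1-\zeta$.

For the remaining terms we rotate the spin of each hole by $W=e^{i\beta\tau^1/2}$, with

$$
\beta=-\frac{g\,{\bf e\cdot q}}{\omega}\,\theta,\qquad\text{so that}\qquad \dot\beta=g\,{\bf e}\cdot\nabla\theta .
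$$

In $h'=W^\dagger hW-iW^\dagger\dot W$, the dipole coupling to the external wave cancels. We have $W^\dagger\tau^2W=\tau^2\cos\beta+\tau^3\sin\beta$ and $W^\dagger\tau^3W=\tau^3\cos\beta-\tau^2\sin\beta$. To second order in $\theta_0$,

$$
h'=\varepsilon\!\left({\bf p}+\tfrac12\tau^1\nabla\beta\right)-\tfrac12\left(\dot\theta\eta+g\beta\,{\bf e}\cdot\nabla\eta\right)\tau^3-\tfrac g2\left(1-\tfrac12\beta^2\right)\tau^2\,{\bf e}\cdot\nabla\eta+\tfrac12\beta\dot\theta\,\eta\,\tau^2 .\tag{15}
$$

The first term gives a recoil energy proportional to $(\nabla\beta)^2$. At $\omega=cq$ it is real and of order $q^2$. We combine it with the other two-derivative couplings into a contribution $\delta B(\hat{\bf q})q^2$ to $K$.

The second term is a source for $\eta$ that oscillates with frequency $\omega$. Its complex amplitude is

$$
j({\bf k})=-\frac{i\theta_0}{2}\sum_i\tau^3_i\,e^{i({\bf q-k})\cdot{\bf x}_i}\left[\omega-\frac{g^2({\bf e}_i\cdot{\bf q})({\bf e}_i\cdot{\bf k})}{\omega}\right].\tag{16}
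$$

Integrating out $\eta$ adds $\frac14\int_k\langle|j|^2\rangle/(\rho k^2-\chi\omega^2-i0)$ to the Lagrangian.

The third term weakens each static dipole by the fraction $\beta^2/2$. By (11), the expectation value of $\frac g2\tau^2{\bf e}\cdot\nabla\eta$ per hole is $\frac{g^2}4\int_k({\bf e\cdot k})^2S({\bf k})/\rho k^2$.

The fourth term averages to zero, because $\beta$ and $\dot\theta$ are a quarter period out of phase.

Collecting these contributions, we find

$$
\begin{aligned}
K={}&(1-\zeta)(\rho q^2-\chi\omega^2)+\delta Bq^2\\
&-\frac\delta4\,\overline{\int_k\left\{\left[\omega-\frac{g^2({\bf e\cdot q})({\bf e\cdot k})}{\omega}\right]^2\frac{S({\bf k-q})}{\rho k^2-\chi\omega^2-i0}-\frac{g^4({\bf e\cdot q})^2({\bf e\cdot k})^2}{\omega^2}\,\frac{S({\bf k})}{\rho k^2}\right\}} .
\end{aligned}\tag{17}
$$

We first consider $q\gg k_F$, where we may set $S=1$. With a cutoff $\Lambda$,

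$$
\int_k\frac1{\rho k^2-\chi\omega^2-i0}=\frac{L}{2\pi\rho},\qquad L=\ln\frac{c\Lambda}{\omega}+\frac{i\pi}2 .
$$

The term of order $g^2$ in (17) is odd in $\bf k$ and vanishes. The quadratic divergences of the two $g^4$ terms cancel and leave $g^4({\bf e\cdot q})^2\chi L/4\pi\rho^2$. Using $\overline{({\bf e\cdot q})^2}=q^2/2$, we obtain

$$
K=(1-\zeta)(\rho q^2-\chi\omega^2)+\delta Bq^2-\delta L\left(\frac{\omega^2}{8\pi\rho}+\frac{\gamma^4q^2}{32\pi\chi}\right).\tag{18}
$$

The factor $1-\zeta$ does not move the zero of $K$ at this order. The other terms, evaluated at $\omega=cq$ and divided by $2\chi\omega$, give the shift. With $\omega^0_{\bf q}$ the undoped dispersion, our central result is

$$
\boxed{\;\frac{\omega_{\bf q}}{\omega^0_{\bf q}}=1-\delta\left[a\ln\frac1q+b(\hat{\bf q})+\frac{i\pi a}2\right],\qquad a=\frac{1+\gamma^4/4}{16\pi\rho\chi}\;}\tag{19}
$$

for $k_F\ll q\ll1$. The function $b$ is real and depends on short-distance physics. Up to logarithms, the corrections are $O(\delta q)$ from diagrams with $\nu\ge3$ and $O(\delta k_F/q)$ from correlations between holes.

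Equation (19) can be checked in two ways. Its imaginary part reproduces the golden-rule result (10). For $g=0$ and the linear spin-wave value $\rho\chi=1/32$, it gives $\omega=cq[1+(2\delta/\pi)\ln q]$ and $\Gamma=\delta cq$. These are the results of the lattice $T$-matrix calculation for static vacancies [9].

The term of first order in $\delta$ thus has no finite limit as $q\to0$, in contrast to (2). The difference has two sources. A string of bounded length cannot describe a hole accompanied by an arbitrarily soft magnon. Also, representing the missing spins by uniform factors $1-\delta$ discards the fluctuations of the sublattice imbalance $\sum_i\tau_i^3$.

Whatever the value of $g$, the width in this range of $q$ obeys

$$
\frac\Gamma\omega\ \ge\ \frac{\delta}{32\rho\chi}=2.6\,\delta .\tag{20}
$$

Eliminating $g$ between (14) and (19) relates the softening to the loss of staggered magnetization:

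$$
a=a_0+\frac{a_m^2}{4a_0},\qquad a-a_m=a_0\left(1-\frac{\gamma^2}2\right)^2\ge0 .\tag{21}
$$

For orientation, the Born approximation gives $g=2\sqrt2\,Zt$, where $Z$ is the quasiparticle weight, and $Zt\approx J$ for cuprate parameters [12]. This approximate input yields $a\approx5$ and $\Gamma/\omega\approx8\delta$.

We next turn to $q\ll k_F$. For an ideal gas of holes and $\delta\ll q\ll k_F$, the Pauli principle replaces $L$ in (18) by $\ln(1/k_F)+O(1)$, as shown in Appendix A. The dipolar interaction between holes need not be weak, however, and an ideal-gas calculation does not determine the true limit $q\to0$. A positivity argument still gives a bound.

Consider a collinear state with the symmetry of the square lattice and spin-wave velocity $v$. Since $\theta$ enters (3) and (4) only through its derivatives, the kernel has the form

$$
K=(1-\zeta)(\rho q^2-\chi\omega^2)-\omega^2\Pi_0-q^2\Pi_1+O(\delta q^2).\tag{22}
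$$

Here $\Pi_0$ and $\Pi_1$ are the irreducible response functions of the operators that multiply $\dot\theta$ and $\nabla\theta$, with their undoped values subtracted.

If $v<c/2$, the bound below holds trivially. Otherwise the magnon is much faster than the holes. We may then set $q=0$ inside the response functions, with an error of order $(v_F/v)^2=O(\delta)$, where $v_F$ is the hole velocity. The mixed response vanishes at $q=0$ by symmetry. The low-frequency limits are

$$
\Pi_\mu(0)=\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,{\rm Im}\,\Pi_\mu(\omega).
$$

We split this integral at $\omega_1$, a fixed large multiple of $ck_F$.

Above $\omega_1$, Eq. (18) applies and gives ${\rm Im}\,\Pi_0=\delta/16\rho$ and ${\rm Im}\,\Pi_1=\delta\gamma^4/64\chi$. Two-hole processes add spectral weight of order $\delta^2/\omega^2$, by dimensional analysis. Their contribution to the integral is $O(\delta)$.

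Below $\omega_1$ the holes may be strongly correlated. The spectral weights of the doped system are nevertheless non-negative, because they are absorption rates. The subtracted undoped weight comes from three-magnon states and is proportional to $\omega^2$. It contributes only $O(\omega_1^2)=O(\delta)$.

It follows that

$$
\Pi_0(0)\ge\frac{\delta\ln(1/k_F)}{8\pi\rho}+O(\delta),\qquad \Pi_1(0)\ge\frac{\delta\gamma^4\ln(1/k_F)}{32\pi\chi}+O(\delta).
$$

Both terms lower $v^2=[(1-\zeta)\rho-\Pi_1]/[(1-\zeta)\chi+\Pi_0]+O(\delta)$. With hole–hole interactions included, we conclude that

$$
\boxed{\;\frac vc\ \le\ 1-\frac a2\,\delta\ln\frac1\delta+O(\delta).\;}\tag{23}
$$

Finally, we consider a case in which the bound is attained. Suppose that further-neighbor hopping moves the band minimum to $(\pi,0)$, as for electrons in the cuprates. There is then one circular pocket, with $k_F^2=2\pi\delta$. Inversion acts trivially on the doublet and the diagonal mirror acts as $\tau^3$. Together they forbid all one-derivative couplings to $\tau^{1,2}$, so $g=0$ [20].

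There is now no dipolar force. The remaining short-range repulsion has dimensionless strength of order $1/\ln(1/\delta)$, so $S$ approaches its ideal-gas form. The leading one-magnon vertex couples $\nabla\theta$ to a spin current of the carriers, and its effect on $K$ is at most $O(\delta q^2)$. It is in fact smaller for $\omega\gg v_Fq$, because the ideal gas conserves this current.

The treatment of the carriers as frozen now holds down to $q=0$. The reason is that a scattering event transfers to them an energy of order $v_F|{\bf k-q}|$, small compared with the magnon energies. Evaluating (17) as in Appendix A gives, for small $\delta$ and $q$ and any ratio $s=q/k_F$,

$$
\frac{\omega_{\bf q}}{\omega^0_{\bf q}}=1-a_0\delta\left[\ln\frac\Lambda q+\frac{i\pi}2-i\pi\int_0^\infty\frac{dx}x\,J_1(x)^2J_0(sx)H^{(1)}_0(sx)\right]+o(\delta).\tag{24}
$$

The single constant $\Lambda=e^{b/a_0}$ is a property of one carrier. The limit $q\to0$ yields

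$$
\frac vc=1-a_0\delta\left(\ln\frac\Lambda{k_F}+\frac12\right)+o(\delta)=1-0.84\,\delta\ln\frac1\delta+O(\delta).\tag{25}
$$

The leading term does not depend on the hopping amplitudes or on the carrier mass. Since $a_m=0$, the staggered magnetization has no logarithm in this case.

## VI. Conclusion

We have obtained the long-wavelength spin-wave spectrum of a weakly doped antiferromagnet without truncating the strings or expanding in $1/S$. At first order in $\delta$, mobile holes produce a logarithmic softening and a width proportional to $\delta\omega$. Both are fixed by the undoped constants and one property of a single hole. At finite doping the velocity falls at least as fast as $\delta\ln(1/\delta)$, which replaces the linear initial decrease in (2). For pockets at $(\pi,0)$ this law is an equality with a universal coefficient.

The results are asymptotic and require a dilute fluid of unbound or weakly bound carriers. We have not shown that the ground state of (1) is of this kind for any given $t/J$. At $\delta=0.02$ one has $k_F=\sqrt{\pi\delta}\approx0.25$, so the range of (19) is narrow, and the uncomputed constant $b$ may outweigh the logarithm. The linewidth does not involve $b$ and offers the most direct test. The critical concentration at which the order disappears lies outside the reach of this expansion.

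## Appendix A: Evaluation of the one-loop terms

By (7), a diagram with $\nu=2$ is either a tree with one two-derivative hole vertex or a one-loop diagram with leading vertices. The trees are real and homogeneous of degree two on the magnon shell. They define $B$.

A one-loop diagram has $1+V_b$ internal magnon lines. Every bulk vertex in (5) has two $\theta$ legs and at least two $\eta$ legs. With two external $\theta$ legs, the possibilities are as follows.

1. A line begins and ends on the same vertex. This only renormalizes the constants.
2. One bulk vertex carries both external legs, and two $\eta$ lines join it to dipole vertices. This gives the factor $1-\zeta$.
3. One $\eta$ line joins two hole vertices. These diagrams are summed by (15).
4. One $\theta$ line joins two hole vertices. All vertices then contain $\tau^1$ and commute, so the rotation $W$ removes the external wave and the sum vanishes.

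Two bulk vertices would need at least six internal legs. These would use up all three available lines and leave none to reach the hole. The list is therefore complete.

For an ideal gas with a circular pocket,

$$
S(k)=1-\int d^2r\,e^{-i{\bf k\cdot r}}\,\frac{J_1(k_Fr)^2}{\pi r^2}=\frac2\pi\left(\arcsin y+y\sqrt{1-y^2}\right),\tag{A1}
$$

where $y=k/2k_F\le1$. For $y>1$, $S=1$. Since $\int_0^1dy\,y^{-1}\arcsin y=\frac\pi2\ln2$,

$$
\int_0^\Lambda\frac{dk}k\,S(k)=\ln\frac\Lambda{k_F}+\frac12 .\tag{A2}
$$

An elliptical pocket changes only the additive constant.

For $q,\ \omega/c\ll k_F$, we write $S({\bf k-q})=S({\bf k})+[S({\bf k-q})-S({\bf k})]$ in (17). The first part reproduces (18), with $L$ replaced by (A2). After the angular integration, the second part involves ${\bf q}\cdot\nabla S$ in the $g^2$ term and $({\bf q}\cdot\nabla)^2S$ in the $g^4$ term. These derivatives vanish beyond $2k_F$. The first is bounded, and the second has only the integrable singularities $1/k$ and $(2k_F-k)^{-1/2}$. They contribute $O(\delta q^2)$ on the magnon shell, without a logarithm.

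To obtain (24), we insert the first form of (A1) into (17) at $g=0$ and use

$$
\int_k\frac{e^{-i{\bf k\cdot r}}}{\rho k^2-\chi\omega^2-i0}=\frac i{4\rho}H_0^{(1)}(\omega r/c).
$$

The angular average of $e^{i{\bf q\cdot r}}$ gives $J_0(qr)$. Setting $\omega=cq$ and $x=k_Fr$ yields (24). Its limit for $q\to0$ is (A2), which gives (25).
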